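\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
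\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\dbar}{\bar\partial}

\title[Balanced metrics on principal bundles]{Balanced metrics on principal bundles and a Kobayashi--Hitchin correspondence for Gieseker stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a polarized complex projective manifold and let $G$ be a connected reductive group with a faithful representation. We define balanced metrics on principal $G$-bundles over $X$, possibly singular and possibly decorated by a section of a twisted associated bundle. At every sufficiently large level, we prove that a balanced metric exists if and only if the object is Gieseker polystable, and that it is unique up to automorphisms. This extends Wang's theorem from vector bundles to all reductive groups. It answers a question of Garcia-Fernandez, Keller and Ross on principal Higgs bundles and generalized quiver bundles.

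We also show that if a Gieseker semistable decorated bundle carries a solution of the vortex equation, then this solution is a smooth limit of balanced metrics, with a complete asymptotic expansion. The bundle is allowed to have automorphisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex projective manifold of dimension $n$ with an ample line bundle $L$, and let $G$ be a connected complex reductive group. A principal $G$-bundle on $X$ is slope polystable exactly when it has a Hermite--Einstein reduction to a maximal compact subgroup \cite{RS,AB}. This Kobayashi--Hitchin correspondence persists for bundles decorated by a Higgs field or by a section of another associated bundle. The Hermite--Einstein equation is then replaced by a vortex equation \cite{Sim,Ban,Mun,LT}.

When $n>1$, the algebraic moduli spaces of principal bundles are built from a finer condition, Gieseker stability. It depends on a representation $\rho\colon G\to\GL(V)$, and the moduli spaces are compactified by singular objects called principal $\rho$-sheaves \cite{Sch,GS,GLSS,GHZ}. The Hermite--Einstein equation does not detect this condition.

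For vector bundles there is an equation that does. A Hermitian metric $h$ on $E$ is balanced at level $k$ if the Bergman endomorphism $B_k(h)$ of $E\otimes L^k$ is a constant multiple of the identity. Confirming a conjecture of Donaldson, Wang \cite{W02} proved that such metrics exist for $k\gg0$ if and only if $E$ is Gieseker polystable; see also \cite{PS}. For slope stable $E$, he proved that they converge to a conformal multiple of the Hermite--Einstein metric \cite{W05}.

Versions of this theory were developed by Keller \cite{Kel} for holomorphic filtrations, by Garcia-Fernandez and Ross \cite{GFR} for Higgs bundles with globally generated twist, and by Garcia-Fernandez, Keller and Ross \cite{GFKR} for ordinary Higgs bundles. All of these works concern general linear groups. At the end of the introduction of \cite{GFKR}, the authors ask what a balanced metric should be for a principal Higgs bundle or a generalized quiver bundle. To our knowledge the problem has been open even for principal bundles with no decoration.

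We solve it for all $G$ and all linear decorations. Assume that $\rho$ is faithful, and let $\pr\colon\End(V)\to\fg$ be the projection defined by the trace form. Let $P$ be a principal $G$-bundle and let $\varphi$ be a holomorphic section of $P(U)\otimes M$, where $U$ is a representation of $G$ and $M$ is a fixed vector bundle. We call a reduction $h$ of $P$ to a maximal compact subgroup \emph{balanced at level $k$} if
\begin{equation}\label{eq:balanced}
\pr B_k(h)+k^{n-1}\mu_h(\varphi)=c_k .
\end{equation}
Here $B_k(h)$ is the Bergman endomorphism of $P(V)\otimes L^k$, the map $\mu_h$ is the moment map of $U$, and $c_k$ is a central element that includes the stability parameter. The equation also makes sense for $\rho$-sheaves (Definition \ref{defn:balanced}). Our first main result is the following.

\begin{theorem}\label{thm:one}
Let $(P,\cE,\varphi)$ be a decorated $\rho$-sheaf on $X$, and fix a stability parameter. There is an integer $k_0$ such that the following hold for each $k\geq k_0$.
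\begin{enumerate}[(a)]
\item A balanced metric at level $k$ exists if and only if $(P,\cE,\varphi)$ is Gieseker polystable.
\item Any two balanced metrics at level $k$ differ by an automorphism of $(P,\cE,\varphi)$.
\item If a balanced metric exists, then the iterates of the map $T$ of Subsection \ref{sub:FS} converge to its $L^2$ inner product, modulo automorphisms, from any starting point.
\end{enumerate}
\end{theorem}

Section \ref{sec:level} proves an exact criterion at each fixed level (Theorem \ref{thm:level}), together with uniqueness and the convergence of the iteration. Theorem \ref{thm:one} is deduced in Section \ref{sec:gieseker}.

Our second main result says that \eqref{eq:balanced} quantizes the vortex equation
\begin{equation}\label{eq:vortex}
\tfrac{i}{2\pi}\Lambda F_h+\mu_h(\varphi)=c_\infty ,
\end{equation}
where $c_\infty$ is the central element defined in \eqref{eq:c}.

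\begin{theorem}\label{thm:two}
Let $(P,\varphi)$ be a decorated principal bundle on $X$, and let $h_\infty$ be a solution of \eqref{eq:vortex}. Assume that $(P,\varphi)$ is Gieseker semistable, or that it has no nonzero infinitesimal automorphisms. Then for $k\gg0$ there are balanced metrics $h_k$ at level $k$ which converge to $h_\infty$ in $C^\infty$. More precisely, there are smooth Hermitian sections $A_1,A_2,\dots$ of $\ad P$ such that for all $q$ and $m$
\[
h_k=h_\infty\exp\Big(\sum_{j=1}^{q}k^{-j}A_j+O_{C^m}(k^{-q-1})\Big).
\]
\end{theorem}

This is proved in Section \ref{sec:limit}. The proof of Theorem \ref{thm:one} has four steps.
\begin{enumerate}[(Step 1)]
\item Attach a metric on $P$ to each inner product on $H^0(\cE\otimes L^k)$, by solving a Kempf--Ness problem in every fiber (Subsection \ref{sub:FS}).
\item Integrate the fiberwise minima to get a convex function on a finite-dimensional symmetric space. Its minimizers correspond to balanced metrics (Proposition \ref{prop:min}).
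\item Turn any ray along which this function does not increase into an algebraic parabolic reduction of nonpositive weight (Subsection \ref{sub:rays}).
\item Compare the weights at level $k$ with the Gieseker weights, uniformly over all reductions (Section \ref{sec:gieseker}).
\end{enumerate}

\subsection{Principal bundles vs.\ vector bundles}
Slope polystability and Hermite--Einstein metrics are compatible with tensor operations, so many questions about them reduce to vector bundles. No such reduction is available here. The vector bundle associated with a Gieseker polystable principal bundle can be Gieseker unstable (Example \ref{ex:c3}). Moreover, the arguments for vector bundles use metrics pulled back from a Grassmannian, and these need not be compatible with the $G$-structure.

Step 1 supplies a replacement for those metrics. They no longer have a closed formula, so the slope at infinity of the functional cannot be computed directly. We bound it by choosing a filtration of each fiber of $P$. The choice is made algebraic by the uniqueness argument of Kempf \cite{Kem}, used over a base as in Ramanan--Ramanathan \cite{RR}.

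Two ideas of Donaldson are also used. One is to consider a functional of a metric and an inner product together \cite{D05}. The other is to perturb approximate solutions of high order \cite{D01}, as Wang did for vector bundles \cite{W05}.

\section{Preliminaries}

\subsection{Notation}
Fix a maximal compact subgroup $K\subset G$, a faithful representation $\rho\colon G\to\GL(V)$ of dimension $r$, and a second representation $U$. Both carry $K$-invariant Hermitian products, linear in the first variable. We regard $\fg$ as a subspace of $\End(V)$ and write $(A,A')=\tr(AA')$.

The Hermitian elements of $\fg$ form the space $\fp=i\operatorname{Lie}K$, and $\fg=\fp\oplus i\fp$. The projection $\pr$ is $G$-equivariant, is orthogonal for the Hilbert--Schmidt norm, and sends Hermitian endomorphisms into $\fp$. Let $\fz\subset\fp$ be the subspace of central elements. Fix a maximal torus of $K$, and let $\fa\subset\fp$ be $i$ times its Lie algebra.

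For $\lambda\in\fa$ and $a\in\mathbb R$, let $V^\lambda_{\leq a}$ be the sum of the eigenspaces of $\lambda$ in $V$ with eigenvalue at most $a$. Define $U^\lambda_{\leq a}$ in the same way. These filtrations are preserved by the parabolic subgroup
\[
Q_\lambda=\{g\in G \mid e^{t\lambda}ge^{-t\lambda}\text{ is bounded as }t\to+\infty\}.
\]

Fix a metric $h_L$ on $L$ such that $\omega=\frac{i}{2\pi}F_{h_L}$ is a K\"ahler form. Put $dv=\omega^n/n!$ and $\vol=\int_X dv$. We give $L^k$ the metric $e^{\gamma}h_L^k$, where $\gamma$ is a fixed smooth function. Any $\gamma$ will do for Theorem \ref{thm:one}. For Theorem \ref{thm:two} we choose it in Subsection \ref{sub:approx} so as to absorb the scalar curvature. We also fix a Hermitian holomorphic vector bundle $M$ on $X$.

We write $\cF(k)=\cF\otimes L^k$ and $\deg\cF=c_1(\cF)c_1(L)^{n-1}/(n-1)!$. A Zariski open subset of $X$ is \emph{big} if its complement has codimension at least two.

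\subsection{Decorated $\rho$-sheaves and Gieseker stability}
We use the language of $\rho$-sheaves and weighted parabolic reductions from \cite[\S3]{GHZ}, with a decoration added.

\begin{defn}
A \emph{decorated $\rho$-sheaf} $(P,\cE,\varphi)$ consists of:
\begin{enumerate}[(1)]
\item a torsion-free sheaf $\cE$ of rank $r$ on $X$;
\item an algebraic principal $G$-bundle $P$ on the big open set $X^\circ$ where $\cE$ is locally free, with an isomorphism $P(V)\cong\cE|_{X^\circ}$;
\item a regular section $\varphi$ of $P(U)\otimes M$ over $X^\circ$.
\end{enumerate}
An \emph{automorphism} is an automorphism of $P$ that fixes $\varphi$ and extends to an automorphism of $\cE$. If $X^\circ=X$, we speak of a \emph{decorated principal bundle}.
\end{defn}

A point $p\in P_x$ is called a frame. It identifies $V$, $U$ and $\fg$ with the fibers at $x$ of the associated bundles. We denote the last identification by $\Ad_p$.

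\begin{defn}
A \emph{weighted reduction} $f=(\lambda,\sigma)$ consists of $\lambda\in\fa$ and a regular section $\sigma$ of $P/Q_\lambda$ over a big open subset of $X^\circ$.

It is \emph{admissible} if $\varphi(x)\in p(U^\lambda_{\leq0})\otimes M_x$ for all frames $p\in\sigma(x)$.

It is \emph{split} if there is a regular section $s$ of $\ad P$ with the following properties: $s$ extends to an endomorphism of $\cE$, it satisfies $s\varphi=0$, and for each $x$ in the domain of $\sigma$ we have $s(x)=\Ad_p\lambda$ for some $p\in\sigma(x)$.
\end{defn}

Let $\cE_{\leq a}\subset\cE$ be the saturated subsheaf with fibers $p(V^\lambda_{\leq a})$, $p\in\sigma(x)$, over the domain of $\sigma$. If $a_1<\dots<a_l$ are the eigenvalues of $\lambda$ on $V$, put $\cE_i=\cE_{\leq a_i}$ and $\cE_0=0$.

A \emph{stability parameter} is a polynomial $\delta(k)=\sum_{j<n}\delta_jk^j$ with coefficients in $\fz$. We fix one and set
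\begin{equation}\label{eq:c}
c_k=\frac{\chi(\cE(k))}{r\,\vol}\pr(\Id)+\delta(k),\qquad
c_\infty=\frac{\deg\cE}{r\,\vol}\pr(\Id)+\delta_{n-1}.
\end{equation}
To a weighted reduction $f$ we attach a polynomial $w(f)$ and a sequence of numbers $w_k(f)$:
\begin{align}
w(f)(k)&=\sum_i a_i\big(\chi(\cE_i(k))-\chi(\cE_{i-1}(k))\big)-\vol\cdot(c_k,\lambda),\label{eq:w}\\
w_k(f)&=\sum_i a_i\big(h^0(\cE_i(k))-h^0(\cE_{i-1}(k))\big)-\vol\cdot(c_k,\lambda).\label{eq:wk}
\end{align}
Polynomials are ordered by their values at large $k$.

\begin{defn}
A decorated $\rho$-sheaf is \emph{Gieseker semistable} if $w(f)\geq0$ for every admissible $f$. It is \emph{Gieseker polystable} if, in addition, every admissible $f$ with $w(f)=0$ is split. Replacing $w$ by $w_k$ defines \emph{$k$-semistable} and \emph{$k$-polystable}.
\end{defn}

Allowing only integral $\lambda$ gives the same notions (Remark \ref{rem:integral}). They are compared with the existing ones in Section \ref{sec:comparison}.

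\subsection{Balanced metrics}
A \emph{metric} $h$ is a smooth section of $P/K$ over $X^\circ$. It induces Hermitian metrics on all associated bundles, and a real subbundle $\fp_h\subset\ad P$ of Hermitian elements. For $A\in\fp_h$ we write $he^A$ for the metric $\langle e^A\cdot,\cdot\rangle_h$. The geodesics of the symmetric space $P_x/K$ are the curves $he^{tA}$. The moment map $\mu_h(\varphi)\in\fp_h$ is defined by
\[
(\mu_h(\varphi),A)=\langle A\varphi,\varphi\rangle_h\qquad\text{for }A\in\ad P.
\]

Suppose that all global sections of $\cE(k)$ are square integrable for $h$. We then denote by $\Hilb(h)$ the $L^2$ inner product on $H^0(\cE(k))$. We put $B_k(h)=\sum_j\langle\cdot,u_j\rangle_h\,u_j$, where $(u_j)$ is any $\Hilb(h)$-orthonormal basis.

\begin{defn}\label{defn:balanced}
A metric $h$ is \emph{balanced at level $k$} if all global sections of $\cE(k)$ are square integrable and \eqref{eq:balanced} holds on $X^\circ$.
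\end{defn}

\section{The correspondence at a fixed level}\label{sec:level}

In this section we fix $k\geq1$ and write $W=H^0(\cE(k))$, $c=c_k$ and $\tau=k^{n-1}$. We assume that $W$ generates $\cE(k)$ and that
\begin{equation}\label{eq:cone}
(c,A)<0\quad\text{for every nonzero }A\in\fp\text{ that is negative semidefinite on }V.
\end{equation}
Both assumptions hold for $k\gg0$. For the second, note that $k^{-n}c_k\to\pr(\Id)$, and that $(\pr(\Id),A)=\tr A\leq-|A|$ for such $A$.

\begin{thm}\label{thm:level}
A balanced metric at level $k$ exists if and only if $(P,\cE,\varphi)$ is $k$-polystable.
\end{thm}

\subsection{Balanced implies polystable}

\begin{lemma}\label{lem:holo}
Let $A$ be a section of $\ad P$ over a big open set, and let $(u_j)$ be a basis of $W$. Suppose that $Au_j=b_ju_j$ for some constants $b_j$. Then $A$ extends to an endomorphism of $\cE$, whose restriction to $X^\circ$ is a regular section of $\ad P$.
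\end{lemma}
\begin{proof}
Locally on $X^\circ$ some of the $u_j$ form a frame of $\cE(k)$, so $A$ is a rational endomorphism. It preserves the sheaf generated by the $u_j$, which is $\cE(k)$. The extension lies in $\ad P$ over $X^\circ$ by continuity.
\end{proof}

\begin{prop}\label{prop:necessary}
If there is a balanced metric $h$, then $(P,\cE,\varphi)$ is $k$-polystable.
\end{prop}
\begin{proof}
Let $f=(\lambda,\sigma)$ be admissible. Since $G=Q_\lambda K$, each $\sigma(x)$ contains an $h$-unitary frame $p$. Since $K\cap Q_\lambda$ centralizes $\lambda$, the element $A(x)=\Ad_p\lambda$ does not depend on this choice. This defines a smooth section $A$ of $\fp_h$ on the domain of $\sigma$.

Choose an orthonormal basis $(u_j)$ of $W$ adapted to the flag $H^0(\cE_i(k))$. Let $b_j$ be the least $a$ with $u_j\in H^0(\cE_{\leq a}(k))$, so that $w_k(f)=\sum_jb_j-\vol\cdot(c,\lambda)$. Pairing \eqref{eq:balanced} with $A$ and integrating gives
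\[
w_k(f)=\sum_j\int_X\langle(b_j-A)u_j,u_j\rangle_h\,dv+\tau\int_X\langle-A\varphi,\varphi\rangle_h\,dv .
\]
Each integrand is nonnegative, so $w_k(f)\geq0$. If $w_k(f)=0$, then $Au_j=b_ju_j$ for all $j$ and $A\varphi=0$. By Lemma \ref{lem:holo}, the section $A$ splits $f$.
\end{proof}

\subsection{The Fubini--Study map and the convex functional}\label{sub:FS}
Let $\chi_1,\dots,\chi_d$ be a basis of the character group of $G$. Each line bundle $P(\chi_i)$ extends to $X$, and we fix a smooth Hermitian metric $\beta_i$ on the extension. As $c$ is central, $(c,\cdot)=\sum_iy_i\,d\chi_i$ for some real numbers $y_i$. For $h\in P_x/K$ put
\[
\ell(h)=\sum_iy_i\log\big(h_{\chi_i}/\beta_i\big),
\]
where $h_{\chi_i}$ is the metric induced on $P(\chi_i)_x$. Then $\ell(he^A)=\ell(h)+(c,A)$.

Let $\cH$ be the symmetric space of Hermitian inner products on $W$. For $H\in\cH$ with orthonormal basis $(u_j)$, and for $x\in X^\circ$, define functions on $P_x/K$ by
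\[
\nu_{x,H}(h)=\sum_j|u_j(x)|_h^2+\tau|\varphi(x)|_h^2,\qquad \psi_{x,H}=\nu_{x,H}-\ell .
\]
Let $H_t=He^{t\xi}$ be a geodesic in $\cH$, and choose the basis so that $\xi u_j=\xi_ju_j$. For $A\in\fp_h$ we have
\begin{equation}\label{eq:exp}
\nu_{x,H_t}(he^{tA})=\sum_{j,a}e^{t(a-\xi_j)}|u_j(x)_a|_h^2+\tau\sum_ae^{ta}|\varphi(x)_a|^2_h ,
\end{equation}
where the subscript $a$ denotes the component in the $a$-eigenspace of $A$. Hence $\psi_{x,H}(h)$ is geodesically convex as a function of the pair $(h,H)$.

\begin{lemma}\label{lem:coercive}
There are constants $\varepsilon>0$ and $C\geq1$, depending only on $\rho$ and $c$, with the following property. If $h\in P_x/K$ satisfies $\sum_j\langle\cdot,u_j(x)\rangle_hu_j(x)\geq\eta\Id$ with $0<\eta\leq1$, then
\begin{equation}\label{eq:coercive}
\psi_{x,H}(he^A)\geq\varepsilon|A|-C\log(C/\eta)-\ell(h)\qquad\text{for all }A\in\fp_h .
\end{equation}
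The function $\psi_{x,H}$ has a unique critical point. It is a minimum, and it depends smoothly on $(x,H)$.
\end{lemma}
\begin{proof}
Let $a_+(A)$ be the maximum of $0$ and the eigenvalues of $A$ on $V$. By \eqref{eq:cone} and the compactness of the unit sphere in $\fp$, we can choose $\varepsilon$ and $C$ with $Ca_+(A)-(c,A)\geq\varepsilon|A|$. The inequality $e^y\geq y$ gives
\[
\nu_{x,H}(he^A)\geq\eta\tr e^A\geq Ca_+(A)-C\log(C/\eta),
\]
and \eqref{eq:coercive} follows.

The $u_j(x)$ span the fiber, so a suitable $\eta$ always exists, and $\psi_{x,H}$ is proper and bounded below. Its Hessian in the direction $A$ is $\sum_j|Au_j(x)|^2+\tau|A\varphi(x)|^2$, which is positive definite. This gives uniqueness, and the implicit function theorem gives smoothness.
\end{proof}

\begin{defn}
We denote by $\FS(H)$ the metric whose value at $x$ minimizes $\psi_{x,H}$, and by $z_x(H)$ the minimum value.
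\end{defn}

The gradient of $\psi_{x,H}$ at $h$ is $\pr\big(\sum_j\langle\cdot,u_j\rangle_hu_j\big)+\tau\mu_h(\varphi)-c$. Therefore
\begin{equation}\label{eq:fixed}
h\text{ is balanced}\iff\Hilb(h)\text{ is defined and }h=\FS(\Hilb(h)).
\end{equation}

The next lemma controls $\FS(H)$ near the singularities. It is obvious if $X^\circ=X$.

\begin{lemma}\label{lem:integrable}
For $H$ in a compact subset of $\cH$, the functions $|z_x(H)|$ and $\nu_{x,H}(\FS(H))$ of $x$ are bounded by one integrable function.
\end{lemma}
\begin{proof}
It is enough to work over a compact semialgebraic subset $\Omega$ of an affine open set on which $L$, $M$ and the extensions of the $P(\chi_i)$ are trivialized. Fix a basis of $W$. Written in a frame $p$, this basis and $\varphi$ give a vector $v(p)$ in the representation $V^{\oplus\dim W}\oplus U^{\oplus\rk M}$. The trivializing section of $P(\chi_i)$ gives a number $e_i(p)\in\mathbb C^\times$. These are regular equivariant functions of $p$. Let $\eta(p)>0$ be the least eigenvalue of $\sum_jv_j(p)v_j(p)^*$, where the $v_j(p)$ are the components of $v(p)$ in the copies of $V$.

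Let $I_1,\dots,I_b$ be homogeneous generators, of positive degree, of the ring of invariants of this representation. Each $I_i(v(p))$ is a regular function of $x$ defined away from codimension two. It therefore extends, and it is bounded on $\Omega$. The vectors of minimal length in their orbits form a closed cone that meets the null cone only at $0$ \cite{KN}. By homogeneity, such vectors satisfy $|v|\leq C'\max_i|I_i(v)|^{1/\deg I_i}$. Every orbit closure contains such a vector. Hence there is $C_0$ such that each fiber $P_x$ with $x\in\Omega\cap X^\circ$ contains a frame with $|v(p)|<C_0$. Set
\[
R(x)=\inf\Big\{\eta(p)^{-1}+\sum_i\big(|e_i(p)|+|e_i(p)|^{-1}\big)\ \Big|\ p\in P_x,\ |v(p)|<C_0\Big\}.
\]
This is a finite semialgebraic function, so it satisfies a polynomial equation whose leading coefficient is a real polynomial $\alpha(x)$, not identically zero on $X$. Thus $R\leq C''/|\alpha|$ on $\Omega$, and $\log(2+R)$ is integrable there.

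Take a frame that realizes $R(x)$ to within $1$, and let $h$ be the corresponding point of $P_x/K$. Then $\nu_{x,H}(h)=O(1)$ and $|\ell(h)|=O(\log(2+R))$. Lemma \ref{lem:coercive} applies at $h$ with $\eta^{-1}=O(2+R)$. The constants are uniform for $H$ in a compact set. Evaluating $\psi_{x,H}$ at $h$ bounds $z_x(H)$ from above, and \eqref{eq:coercive} bounds it from below. We get $|z_x(H)|=O(\log(2+R))$.

The same argument bounds $z'_x(H)=\min(\frac12\nu_{x,H}-\ell)$. Finally, $\frac12\nu_{x,H}(\FS(H))\leq z_x(H)-z'_x(H)$.
\end{proof}

Taking determinants in a fixed basis of $W$, we can now define
\[
T(H)=\Hilb(\FS(H)),\qquad Z(H)=\log\det H+\int_Xz_x(H)\,dv .
\]
Both are continuous on $\cH$, by dominated convergence. Each $z_x$ is geodesically convex, since it is a partial minimum of a jointly convex function. The function $\log\det$ is affine along geodesics, so $Z$ is convex.

\begin{prop}\label{prop:min}
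We have $Z(T(H))\leq Z(H)$, with equality only if $T(H)=H$. The fixed points of $T$ are exactly the minimizers of $Z$. The maps $\FS$ and $\Hilb$ are inverse bijections between these and the balanced metrics.
\end{prop}
\begin{proof}
Fix $H$ and put $J(H')=\log\det H'+\tr(H'^{-1}T(H))$. Using $\FS(H)$ as a competitor in the definition of $z_x(H')$, we find
\[
Z(H')-Z(H)\leq J(H')-J(H).
\]
The smooth function $J$ has a strict global minimum at $T(H)$. This proves the first claim, and shows that minimizers of $Z$ are fixed by $T$.

If $T(H)=H$, then $Z(H_t)-Z(H)\leq O(t^2)$ as $t\to0$ along every geodesic through $H$. A convex function of $t$ with this property is minimal at $t=0$. The last claim follows from \eqref{eq:fixed}.
\end{proof}

Automorphisms act on metrics and on $\cH$ by pullback. They commute with $\FS$ and $\Hilb$, and they act on $\cH$ by isometries. Suppose that $s$ splits a weighted reduction $f=(\lambda,\sigma)$, and put $g_t=e^{ts/2}$. Then $\psi_{x,g_t^*H}(g_t^*h)=\psi_{x,H}(h)-t(c,\lambda)$, and so
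\begin{equation}\label{eq:futakiZ}
Z(g_t^*H)-Z(H)=t\big(\tr(s|_W)-\vol\cdot(c,\lambda)\big)=t\,w_k(f).
\end{equation}

\subsection{From geodesic rays to parabolic reductions}\label{sub:rays}
Let $H_t=H_0e^{t\xi}$, $t\geq0$, be a geodesic ray in $\cH$. Choose an $H_0$-orthonormal basis with $\xi u_j=\xi_ju_j$, and let $W_{\leq a}$ be the span of the $u_j$ with $\xi_j\leq a$. The following is the main step in the proof of Theorem \ref{thm:level}.

\begin{prop}\label{prop:ray}
Suppose that $Z(H_t)\leq Z(H_0)$ for all $t\geq0$. Then there is an admissible weighted reduction $f$ with $w_k(f)\leq0$, such that equality implies $W_{\leq a}=H^0(\cE_{\leq a}(k))$ for all $a$.
\end{prop}

Put $b=\tr\xi/\vol$. For a frame $p\in P_x$, let $\Pi(p)$ be the set of $\lambda\in\fa$ such that
\begin{equation}\label{eq:compatible}
u_j(x)\in p(V^\lambda_{\leq\xi_j})\otimes L_x^k\ \text{ for all }j,\qquad
\varphi(x)\in p(U^\lambda_{\leq0})\otimes M_x,\qquad (c,\lambda)\geq b .
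\end{equation}
We first solve these conditions in single fibers, and then in an algebraic family.

\begin{lemma}\label{lem:pointwise}
For all $x$ in a set of positive measure, there is $p\in P_x$ with $\Pi(p)\neq\emptyset$.
\end{lemma}
\begin{proof}
By convexity, $(z_x(H_t)-z_x(H_0))/t$ increases to a limit $\theta(x)\in(-\infty,+\infty]$. Monotone convergence gives $\tr\xi+\int_X\theta\,dv\leq0$. So $\theta(x)\leq-b$ on a set of positive measure. Fix such an $x$. Then
\[
z_x(H_t)\leq z_x(H_0)-bt\qquad\text{for all }t\geq0 .
\]
Let $h=\FS(H_0)(x)$, and write $\FS(H_t)(x)=he^{tA_t}$. Lemma \ref{lem:coercive} applies to $H_t$ at $h$ with $\eta=\eta_0e^{-t|\xi|}$, for some $\eta_0>0$. It gives $\varepsilon t|A_t|=O(1+t)$. Hence $A_t$ converges to some $A\in\fp_h$ along a sequence $t\to\infty$.

For $0\leq t'\leq t$, joint convexity yields $\psi_{x,H_{t'}}(he^{t'A_t})\leq z_x(H_0)-bt'$. Passing to the limit, we obtain
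\[
\nu_{x,H_{t'}}(he^{t'A})\leq z_x(H_0)+\ell(h)+t'\big((c,A)-b\big)\qquad\text{for all }t'\geq0 .
\]
The left side is nonnegative, so $(c,A)\geq b$. It grows at most linearly, so no positive exponent occurs in \eqref{eq:exp}. Write $A=\Ad_p\lambda$ with $p$ an $h$-unitary frame and $\lambda\in\fa$. Then $\lambda\in\Pi(p)$.
\end{proof}

\begin{lemma}\label{lem:algebraic}
There is a weighted reduction $(\lambda,\sigma)$ such that $\lambda\in\Pi(p)$ for all $x$ in the domain of $\sigma$ and all $p\in\sigma(x)$.
\end{lemma}
\begin{proof}
The set $\Pi(p)$ is a closed convex polyhedron. It is cut out by $(c,\lambda)\geq b$ and by the following inequalities:
\begin{itemize}
\item $\alpha(\lambda)\leq\xi_j$, for each weight $\alpha$ of $V$ in which $p^{-1}u_j(x)$ has a nonzero component;
\item $\alpha(\lambda)\leq0$, for each weight $\alpha$ of $U$ in which $p^{-1}\varphi(x)$ has a nonzero component.
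\end{itemize}
So only finitely many polyhedra occur as $p$ ranges over $P$. Let $\Sigma\subset\fa$ be the finite set formed by the points of least norm of the nonempty ones.

For $\lambda\in\Sigma$, the condition $\lambda\in\Pi(p)$ is Zariski closed and $Q_\lambda$-invariant in $p$. It defines a closed subset $Y_\lambda\subset P/Q_\lambda$. Its image $X_\lambda\subset X^\circ$ is closed, because $P/Q_\lambda$ is proper over $X^\circ$. By Lemma \ref{lem:pointwise} the union of the $X_\lambda$ has positive measure, so one of them is $X^\circ$. Choose $\lambda\in\Sigma$ of least norm with $X_\lambda=X^\circ$. Let $X'$ be the complement of the sets $X_{\lambda'}$ with $|\lambda'|<|\lambda|$. It is open and dense. For frames $p$ over $X'$, every element of $\Pi(p)$ has norm at least $|\lambda|$.

We claim that $Y_\lambda$ has just one point over each $x\in X'$. By the Bruhat decomposition, any two points of $P_x/Q_\lambda$ can be written as $pQ_\lambda$ and $pgQ_\lambda$, where $g$ normalizes the maximal torus. If both lie in $Y_\lambda$, then $\Pi(p)$ contains $\lambda$ and $\Ad_g\lambda$, and hence their midpoint. Since the midpoint cannot have smaller norm, $\Ad_g\lambda=\lambda$. Thus $g\in Q_\lambda$, which proves the claim.

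In characteristic zero, it follows that the component of $Y_\lambda$ that dominates $X^\circ$ is birational to it. This gives a rational section $\sigma$ of $Y_\lambda\to X^\circ$. By properness, $\sigma$ is defined on a big open set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ray}]
Let $f=(\lambda,\sigma)$ be given by Lemma \ref{lem:algebraic}. By \eqref{eq:compatible} it is admissible. Since $\cE_{\leq a}$ is saturated, we also have $W_{\leq a}\subset H^0(\cE_{\leq a}(k))$ for all $a$. Summation by parts in \eqref{eq:wk} gives
\[
w_k(f)=\vol\cdot\big(b-(c,\lambda)\big)-\int_{\mathbb R}\big(h^0(\cE_{\leq a}(k))-\dim W_{\leq a}\big)\,da .
\]
The first term is nonpositive. The integrand is a nonnegative right-continuous step function. Both assertions follow.
\end{proof}

\subsection{Existence, uniqueness and iteration}

\begin{proof}[Proof of Theorem \ref{thm:level}]
One direction is Proposition \ref{prop:necessary}. For the other, assume $k$-polystability. Let $\Gamma$ be the group of automorphisms of $(P,\cE,\varphi)$ that preserve $Z$, and fix $H_0\in\cH$. We claim that
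\begin{equation}\label{eq:cocompact}
\{Z\leq Z(H_0)\}\text{ lies within bounded distance of the orbit }\Gamma H_0 .
\end{equation}
Granting this, $Z$ attains its minimum, and Proposition \ref{prop:min} gives a balanced metric.

Suppose that \eqref{eq:cocompact} fails. Then the sublevel set contains points $H^{(j)}$ with $d_j=d(H^{(j)},\Gamma H_0)\to\infty$. Translating by $\Gamma$, we may assume that $d(H^{(j)},H_0)\leq d_j+1$. The sublevel set is closed and convex. So a subsequence of the segments $[H_0,H^{(j)}]$ converges to a unit speed ray $H_t=H_0e^{t\xi}$ in it. By the triangle inequality,
\begin{equation}\label{eq:escape}
d(H_t,\Gamma H_0)\geq t-1 .
\end{equation}

Let $f$ be the reduction given by Proposition \ref{prop:ray}. Polystability forces $w_k(f)=0$ and provides a splitting $s$. By \eqref{eq:futakiZ}, the automorphisms $g_t=e^{ts/2}$ lie in $\Gamma$. By the equality case of the proposition, $s|_W$ and $\xi$ define the same filtration $W_{\leq a}$. For $t\geq0$, the squared norms of a vector $u$ for $H_t$ and for $g_t^*H_0$ are then both uniformly comparable to
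\[
\sum_ae^{ta}\,|u\bmod W_{<a}|^2 .
\]
Here $a$ runs over the eigenvalues of $\xi$, and we use the quotient norms of $H_0$. Hence $d(H_t,g_t^*H_0)$ is bounded, which contradicts \eqref{eq:escape}.
\end{proof}

\begin{prop}\label{prop:unique}
Any two balanced metrics differ by an automorphism.
\end{prop}
\begin{proof}
Let $h$ and $he^A$ be balanced. Join their $L^2$ inner products by the geodesic $H_t=H_0e^{t\xi}$, $0\leq t\leq1$. The function $Z$ is constant along it, so $\int_Xz_x(H_t)\,dv$ is affine in $t$.

The convex function $t\mapsto\psi_{x,H_t}(he^{tA})$ is at least $z_x(H_t)$, with equality at $t=0$ and $t=1$. Integrating at $t=\frac12$ shows that it is affine for almost every $x$, and hence for every $x\in X^\circ$. So only the exponent zero occurs in \eqref{eq:exp}. This means that $Au_j=\xi_ju_j$ and $A\varphi=0$. By Lemma \ref{lem:holo}, $e^{A/2}$ is an automorphism, and it pulls $h$ back to $he^A$.
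\end{proof}

\begin{prop}\label{prop:iteration}
Let $h$ be balanced and let $H\in\cH$. There are automorphisms $g_j$ such that $g_j^*T^j(H)\to\Hilb(h)$.
\end{prop}
\begin{proof}
The sequence $Z(T^j(H))$ is nonincreasing and bounded below. By Proposition \ref{prop:necessary} and \eqref{eq:cocompact}, suitable $\Gamma$-translates of the $T^j(H)$ stay in a compact set. Any accumulation point $H'$ of these translates satisfies $Z(T(H'))=Z(H')$. By Propositions \ref{prop:min} and \ref{prop:unique}, $H'$ lies in the orbit of $\Hilb(h)$ under the automorphism group. So the distance from $T^j(H)$ to this orbit tends to zero.
\end{proof}

\section{Gieseker stability and stability at level $k$}\label{sec:gieseker}

In this section we show that $k$-polystability agrees with Gieseker polystability for large $k$. The point is to find one bound that works for all reductions and all real weights.

\subsection{Reduction to finitely many weights}
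Consider the following linear forms on $\fa$: the roots, the differences of weights of $V$, the weights of $U$, and a basis of the character lattice of the maximal torus. Their kernels cut $\fa$ into finitely many pointed rational cones. Let $\Sigma_0$ be the finite set of primitive integral generators of the rays of this fan.

\begin{lemma}\label{lem:fan}
Let $f$ be an admissible weighted reduction. There are admissible weighted reductions $f_j$ with weights in $\Sigma_0$, and numbers $t_j>0$, such that $w(f)=\sum_jt_jw(f_j)$ and $w_k(f)=\sum_jt_jw_k(f_j)$ for all $k$.
\end{lemma}
\begin{proof}
Write $f=(\lambda,\sigma)$. The weight $\lambda$ lies in the relative interior of one cone, so $\lambda=\sum_jt_j\lambda_j$, where the $\lambda_j$ generate the rays of that cone and $t_j>0$. For each linear form $\alpha$ in the list above, $\alpha(\lambda)\leq0$ implies $\alpha(\lambda_j)\leq0$, and likewise for $-\alpha$.

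It follows that $Q_\lambda\subset Q_{\lambda_j}$ and $U^\lambda_{\leq0}\subset U^{\lambda_j}_{\leq0}$. So $\sigma$ induces admissible reductions $f_j$ of weight $\lambda_j$. It also follows that $\lambda_j$ acts on the $a_i$-eigenspace of $\lambda$ in $V$ by a scalar $a_{ij}$, which is nondecreasing in $i$. Therefore \eqref{eq:w} and \eqref{eq:wk} for $f_j$ can be computed with the flag $(\cE_i)$ of $f$ and the numbers $a_{ij}$. Since $a_i=\sum_jt_ja_{ij}$, the lemma follows.
\end{proof}

\begin{remark}\label{rem:integral}
By the lemma, semistability can be tested on integral weights. The same is true of polystability. Indeed, in the semistable case the vanishing of $w(f)$ is unchanged when $\lambda$ moves in the relative interior of its cone. The same holds for the existence of a splitting, since the centralizer of $\lambda$, its eigenspaces in $V$ and its kernel in $U$ do not change.
\end{remark}

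\subsection{A uniform comparison of signs}
We use two standard facts. By Grothendieck's lemma \cite[Lemma 1.7.9]{HL}, the saturated subsheaves of $\cE$ with degree bounded below form a bounded family.

The second fact is the Le Potier--Simpson estimate \cite[Cor.~3.3.8]{HL}. Let $\mathcal O(1)$ be very ample, and let $\cF$ be torsion-free with Hilbert polynomial $e\big(\frac{m^n}{n!}+\hat\mu(\cF)\frac{m^{n-1}}{(n-1)!}+\cdots\big)$. Then
\begin{equation}\label{eq:LPS}
n!\,h^0(\cF\otimes\mathcal O(m))\leq(e-1)\,[\hat\mu_{\max}(\cF)+m+C]_+^n+[\hat\mu(\cF)+m+C]_+^n .
\end{equation}
Here $C$ depends only on $e$ and $n$, and $\hat\mu_{\max}(\cF)$ is the largest value of $\hat\mu$ on a nonzero subsheaf of $\cF$.

\begin{prop}\label{prop:signs}
There is $k_0$ such that, for every $k\geq k_0$ and every weighted reduction $f$ with weight in $\Sigma_0$, the number $w_k(f)$ and the polynomial $w(f)$ have the same sign (positive, zero or negative).
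\end{prop}
\begin{proof}
We may assume that $h^0(\cE(k))=\chi(\cE(k))$. For a nonzero subsheaf $\cF\subset\cE$ put
\[
\Delta_k(\cF)=\frac{\rk\cF}{r}\chi(\cE(k))-h^0(\cF(k)).
\]
Summation by parts gives
\begin{equation}\label{eq:parts}
w_k(f)=\sum_{i<l}(a_{i+1}-a_i)\Delta_k(\cE_i)-\vol\cdot(\delta(k),\lambda).
\end{equation}
The same formula holds for $w(f)$, with $\chi$ in place of $h^0$.

Choose $q$ with $L^q$ very ample, and apply \eqref{eq:LPS} to $\cF(j)$ for $0\leq j<q$. The values of $\hat\mu_{\max}$ are bounded above, independently of $\cF\subset\cE$. We obtain two estimates, valid for $k$ beyond a bound that does not depend on $\cF$.
\begin{enumerate}[(i)]
\item There is $C_1$ such that $\Delta_k(\cF)\geq-C_1k^{n-1}$ for all $\cF$.
\item For each $C_2$ there is $d_0$ such that $\Delta_k(\cF)\geq C_2k^{n-1}$ whenever $\deg\cF\leq-d_0$.
\end{enumerate}
For (ii), note that the right side of \eqref{eq:LPS} is nondecreasing in $\hat\mu(\cF)$, so we may replace $\deg\cF$ there by $-d_0$. The polynomial version of $\Delta_k(\cF)$ has degree at most $n-1$, and its coefficient of $k^{n-1}$ is $\frac{\rk\cF}{r}\deg\cE-\deg\cF$. After enlarging $C_1$ and $d_0$, this coefficient is at least $-C_1$ in case (i) and at least $C_2$ in case (ii).

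Since $\Sigma_0$ is finite, \eqref{eq:parts} lets us choose $C_2$ with the following property. If $\deg\cE_i\leq-d_0$ for some $0<i<l$, then $w(f)>0$, and $w_k(f)>0$ for all $k$ beyond a uniform bound.

For the remaining reductions, all the $\cE_i$ lie in one bounded family. So only finitely many polynomials $w(f)$ occur, and $w_k(f)=w(f)(k)$ beyond a uniform bound. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Enlarge $k_0$ so that the assumptions of Section \ref{sec:level} hold for all $k\geq k_0$. By Lemma \ref{lem:fan} and Proposition \ref{prop:signs}, Gieseker semistability is equivalent to $k$-semistability. When these hold, an admissible $f$ satisfies
\[
w(f)=0\iff w(f_j)=0\text{ for all }j\iff w_k(f_j)=0\text{ for all }j\iff w_k(f)=0 .
\]
So the two notions of polystability agree. Parts (a), (b) and (c) now follow from Theorem \ref{thm:level}, Proposition \ref{prop:unique} and Proposition \ref{prop:iteration}, respectively.
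\end{proof}

\section{Convergence to solutions of the vortex equation}\label{sec:limit}

In this section we work under the hypotheses of Theorem \ref{thm:two}. We write $E=P(V)$ and $W=H^0(E(k))$, and we take $k$ large.

\subsection{Approximate solutions}\label{sub:approx}
We use the Bergman kernel expansion \cite{Cat}, \cite[Thms.~4.1.1 and 4.1.2]{MM}. For all $q$ and $m$,
\begin{equation}\label{eq:bergman}
B_k(h)=\sum_{j=0}^qb_j(h)k^{n-j}+O_{C^m}(k^{n-q-1}),\qquad b_0=\Id,\quad b_1=\tfrac{i}{2\pi}\Lambda F_h+\kappa\Id .
\end{equation}
Each $b_j(h)$ is a smooth function of a finite jet of $h$. The remainder is uniform as $h$ ranges over a compact set of metrics in the $C^\infty$ topology.

The function $\kappa$ is the sum of $\frac{i}{2\pi}\Lambda\dbar\partial\gamma$ and a constant multiple of the scalar curvature. We choose $\gamma$, by solving a Poisson equation, so that $\kappa$ is constant. Integrating the trace of \eqref{eq:bergman} then gives
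\begin{equation}\label{eq:cexp}
c_k=k^n\pr(\Id)+k^{n-1}\big(\kappa\pr(\Id)+c_\infty\big)+O(k^{n-2}).
\end{equation}

Put $\mathsf E_k(h)=\pr B_k(h)+k^{n-1}\mu_h(\varphi)-c_k$. For a section $A$ of $\fp_{h_\infty}$, define
\[
\Psi_k(A)=k^{1-n}e^{A/2}\,\mathsf E_k(h_\infty e^A)\,e^{-A/2}.
\]
This is again a section of $\fp_{h_\infty}$. By \eqref{eq:bergman} and \eqref{eq:cexp}, it has an expansion in nonnegative powers of $k^{-1}$. The leading term is the difference of the two sides of \eqref{eq:vortex}, conjugated by $e^{A/2}$. It vanishes at $A=0$. By the K\"ahler identities, its linearization there is
\[
\mathcal L=\tfrac1{4\pi}\nabla^*\nabla+\mathsf m,\qquad\text{where }(\mathsf mA,A')=\operatorname{Re}\langle A\varphi,A'\varphi\rangle .
\]
The operator $\mathcal L$ is elliptic and self-adjoint. Its kernel $\fn$ consists of the parallel sections of $\fp_{h_\infty}$ that kill $\varphi$. Let $\aut=\{s\in H^0(\ad P)\mid s\varphi=0\}$ be the space of infinitesimal automorphisms.

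\begin{lemma}\label{lem:aut}
We have $\aut=\fn\oplus i\fn$. For $k\gg0$, every continuous metric $h$ satisfies
\begin{equation}\label{eq:futaki}
\int_X(\mathsf E_k(h),s)\,dv=0\qquad\text{for all }s\in\fn .
\end{equation}
\end{lemma}
\begin{proof}
If $s\in\aut$, then all the metrics $(e^{ts/2})^*h_\infty$ solve \eqref{eq:vortex}. Differentiating at $t=0$ shows that $s+s^*\in\fn$. Applying this also to $is$ proves the first claim.

For $s\in\fn$, the integral in \eqref{eq:futaki} equals $\tr(s|_W)-\vol\cdot(c_k,s)$. There is nothing to prove if $\aut=0$, so assume Gieseker semistability. Being parallel, $s$ is pointwise conjugate to a fixed element of $\fa$. Hence $s$ and $-s$ define split admissible reductions $f_+$ and $f_-$, with $w(f_-)=-w(f_+)$. Semistability gives $w(f_+)=0$. Once the higher cohomology of $E(k)$ vanishes, the integral is $w(f_+)(k)$.
\end{proof}

\begin{lemma}\label{lem:approx}
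There are smooth sections $A_1,A_2,\dots$ of $\fp_{h_\infty}$, commuting with $\fn$, such that $A^{(q)}=\sum_{j\leq q}k^{-j}A_j$ satisfies $\Psi_k(A^{(q)})=O_{C^m}(k^{-q-1})$ for all $q$ and $m$.
\end{lemma}
\begin{proof}
We use induction on $q$, the case $q=0$ being clear. By \eqref{eq:bergman},
\[
\Psi_k(A^{(q)})=k^{-q-1}Y+O_{C^m}(k^{-q-2})
\]
for a smooth section $Y$ that does not depend on $k$. Since $A^{(q)}$ commutes with $\fn$, equation \eqref{eq:futaki} gives $Y\perp\fn$. Let $A_{q+1}$ be the unique solution of $\mathcal LA_{q+1}=-Y$ that is orthogonal to $\fn$. This improves the error by one order.

For $s\in\fn$, the automorphisms $e^{its}$ preserve $h_\infty$, $\varphi$ and $A^{(q)}$. So they fix $Y$, and by uniqueness they fix $A_{q+1}$. Thus $[s,A_{q+1}]=0$.
\end{proof}

\subsection{The linearized equation}
Fix $q$ and $m$, and put $h_*=h_\infty e^{A^{(q)}}$. From now on norms and adjoints are taken with respect to $h_*$ and $\Hilb(h_*)$. Constants $C$ may depend on $q$ and $m$, but not on $k$. The metrics $h_*$ converge to $h_\infty$ in $C^\infty$. The elements of $\fn$ are Hermitian for $h_*$, because they commute with $A^{(q)}$.

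Let $S(x)\colon W\to E(k)_x$ be the evaluation map, and let $B=SS^*=B_k(h_*)$. We have $\dbar S=0$, $\int_XS^*S\,dv=\Id_W$, and $k^{-n}B\to\Id$ in $C^\infty$. The Cauchy estimates on balls of radius $k^{-1/2}$ give the operator norm bounds
\begin{equation}\label{eq:cauchy}
\|\nabla^jS(x)\|_{\rm op}\leq C_jk^{(n+j)/2}.
\end{equation}

For a section $Y$ of $\End E$ put $T_Y=\int_XS^*YS\,dv\in\End W$. For a section $A$ of $\fp_{h_*}$ put $\Phi(A)=e^{A/2}\mathsf E_k(h_*e^A)e^{-A/2}$. Explicitly,
\begin{equation}\label{eq:Phi}
\Phi(A)=\pr\big(e^{A/2}S\,T_{e^A}^{-1}S^*e^{A/2}\big)+k^{n-1}\mu_{h_*}(e^{A/2}\varphi)-c_k .
\end{equation}
The derivative of $\Phi$ at $0$ is $D=D_1-D_2$, where
\[
D_1A=\tfrac12\pr(AB+BA)+k^{n-1}\mathsf mA,\qquad D_2A=\pr(ST_AS^*),
\]
and $\mathsf m$ is now defined using $h_*$. The operator $D$ is symmetric in $L^2$. Using Hilbert--Schmidt norms in the fibers, we have
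\begin{equation}\label{eq:form}
\begin{aligned}
\langle DA,A\rangle_{L^2}&=\int_X\tr(A^2B)\,dv-\tr(T_A^2)+k^{n-1}\|A\varphi\|_{L^2}^2\\
&=\|AS-ST_A\|_{L^2}^2+k^{n-1}\|A\varphi\|_{L^2}^2 .
\end{aligned}
\end{equation}
In particular $D$ is nonnegative and vanishes on $\fn$.

\begin{prop}\label{prop:gap}
If $A$ is continuous and $L^2$-orthogonal to $\fn$, then $\|A\|_{L^2}^2\leq Ck^{1-n}\langle DA,A\rangle_{L^2}$.
\end{prop}
\begin{proof}
Let $R=S^*B^{-1}$. Then $SR=\Id$, and so $S\,\dbar R=0$. By \eqref{eq:cauchy}, we have $\|R\|_{\rm op}\leq Ck^{-n/2}$ and $\|\dbar R\|_{\rm op}\leq Ck^{(1-n)/2}$.

Consider the smooth section $A'=\pr(ST_AR)$ of $\ad P$. The projection $\pr$ is holomorphic, so
\[
A-A'=\pr\big((AS-ST_A)R\big),\qquad \dbar A'=-\pr\big((AS-ST_A)\,\dbar R\big).
\]
Together with \eqref{eq:form}, this gives
\[
\|A-A'\|^2_{L^2}+\|\dbar A'\|^2_{L^2}+\|A'\varphi\|^2_{L^2}\leq Ck^{1-n}\langle DA,A\rangle_{L^2}.
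\]
For the fixed metric $h_\infty$, the form $\|\dbar Y\|_{L^2}^2+\|Y\varphi\|_{L^2}^2$ on sections of $\ad P$ comes from an elliptic operator with kernel $\aut$. Up to a constant, it therefore bounds the squared $L^2$ distance from $Y$ to $\aut$. The same is true for the uniformly equivalent metrics $h_*$.

Taking $Y=A'$, we see that the squared distance from $A$ to $\aut$ is at most $Ck^{1-n}\langle DA,A\rangle_{L^2}$. Finally, $A$ is orthogonal to $\aut=\fn\oplus i\fn$, so this distance is $\|A\|_{L^2}$.
\end{proof}

Let $\mathcal B$ be the Banach space of $C^m$ sections of $\fp_{h_*}$ that are $L^2$-orthogonal to $\fn$.

\begin{lemma}\label{lem:inverse}
The operator $D$ is an automorphism of $\mathcal B$, and $\|D^{-1}\|\leq Ck^{m+1}$. On the unit ball of $C^m$, the second derivative of $\Phi\colon C^m\to C^m$ has norm at most $Ck^{n+m}$.
\end{lemma}
\begin{proof}
The bundle map $k^{-n}D_1$ tends to the identity in $C^\infty$. So $D_1$ is invertible on $C^m$, with $\|D_1^{-1}\|\leq Ck^{-n}$. Since $D_2$ has finite rank, $D$ is Fredholm of index zero. Its kernel is $\fn$ by Proposition \ref{prop:gap}, and its image lies in $\mathcal B$ by symmetry. Hence it is an automorphism of $\mathcal B$.

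Let $A\in\mathcal B$ and $Y=DA$. By \eqref{eq:cauchy} and Proposition \ref{prop:gap},
\[
\|D_2A\|_{C^m}\leq Ck^{n+m}\|T_A\|_{\rm op}\leq Ck^{2n+m}\|A\|_{L^2}\leq Ck^{n+m+1}\|Y\|_{C^m}.
\]
The bound on $D^{-1}$ follows from $A=D_1^{-1}(Y+D_2A)$.

For the last claim, note that $\|T_Y\|_{\rm op}\leq\|Y\|_{C^0}$ for all $Y$, and that $T_{e^A}\geq e^{-1}\Id$ when $\|A\|_{C^0}\leq1$. So $T_{e^A}^{-1}$ and its first two derivatives in $A$ are bounded in operator norm, uniformly in $k$. They do not depend on $x$. The claim now follows from \eqref{eq:Phi} and \eqref{eq:cauchy}.
\end{proof}

\subsection{Exact solutions}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Fix $m$ and take $q>2n+3m$. Let $\pi$ be the $L^2$-orthogonal projection onto $\mathcal B$. It is bounded on $C^m$, uniformly in $k$. By Lemma \ref{lem:approx}, $\|\Phi(0)\|_{C^m}\leq Ck^{n-q-2}$. Consider the map
\[
A\longmapsto A-D^{-1}\pi\Phi(A)
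\]
on the closed ball in $\mathcal B$ of radius $2\|D^{-1}\pi\Phi(0)\|_{C^m}\leq Ck^{n+m-q-1}$. By Lemma \ref{lem:inverse}, its Lipschitz constant there is at most $Ck^{2n+3m-q}$. This is less than $\frac12$ for large $k$. So the map is a contraction of the ball, and we obtain $A$ with
\[
s:=\Phi(A)\in\fn,\qquad\|A\|_{C^m}\leq Ck^{n+m-q-1}.
\]
Put $h=h_*e^A$. By \eqref{eq:futaki},
\[
0=\int_X\tr\big(e^{-A/2}se^{A/2}s\big)\,dv=\int_X\big|e^{A/4}se^{-A/4}\big|^2dv .
\]
Thus $s=0$, and $h$ solves \eqref{eq:balanced}. It is smooth, because $h=\FS(\Hilb(h))$.

It remains to choose one sequence that works for all $q$ and $m$. Given $l$, apply the above with $m=l$ and $q$ sufficiently large. For all $k$ beyond some $k_l$, we get balanced metrics $h_\infty\exp(A^{(l)}+Y_{k,l})$ with $\|Y_{k,l}\|_{C^l}\leq k^{-l}$. We may take the $k_l$ strictly increasing, with $k_l\geq\sum_{j\leq l}\|A_j\|_{C^l}$. For $k_l\leq k<k_{l+1}$, let $h_k$ be the metric obtained from $l$. If $l>\max(q,m)$, then
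\[
\|A^{(l)}+Y_{k,l}-A^{(q)}\|_{C^m}\leq\big(\|A_{q+1}\|_{C^m}+2\big)k^{-q-1}.
\]
This is the required expansion.
\end{proof}

\section{Examples and comparison with previous work}\label{sec:comparison}

\subsection{Principal bundles and principal $\rho$-sheaves}
Take $U=0$ and $\delta=0$. Writing $\mathcal G_i=\cE_i/\cE_{i-1}$, we have
\[
w(f)(k)=\sum_ia_i\rk\mathcal G_i\Big(\frac{\chi(\mathcal G_i(k))}{\rk\mathcal G_i}-\frac{\chi(\cE(k))}{r}\Big).
\]
After changing the signs of the weights, this gives the semistability condition of \cite[\S4.5]{GHZ}. Its agreement with the earlier definitions is discussed in \cite[\S6.2]{GHZ}. Theorem \ref{thm:one} therefore gives balanced metrics on all polystable objects of these moduli problems, including the singular ones. If $G$ is semisimple, the equation is $\pr B_k(h)=0$.

If $G=\GL(V)$, the equation says that $B_k(h)$ is a constant multiple of the identity, and $\FS(H)$ is a constant multiple of the usual Fubini--Study metric. We then recover the theorems of Wang \cite{W02,W05}. In this case $T$ is Donaldson's iteration, whose convergence is due to Seyyedali \cite{Sey,Sey2}. The next example shows that the general case cannot be obtained by applying these results to the associated vector bundle.

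\begin{example}\label{ex:c3}
Let $F$ be a slope stable bundle of rank $d$ on a threefold, with trivial determinant and $c_3(F)\neq0$. Let $P$ be the corresponding $\SL_d$-bundle, and let $V$ be the sum of the standard representation and its dual. Then $P$ has a Hermite--Einstein metric and no nonzero infinitesimal automorphisms. By Theorems \ref{thm:one} and \ref{thm:two}, it is Gieseker polystable and has a balanced metric at every large level.

On the other hand, $\chi(F(k))-\chi(F^\vee(k))=c_3(F)\neq0$. So $P(V)=F\oplus F^\vee$ is Gieseker unstable, and as a vector bundle it has no balanced metric at large level.
\end{example}

\subsection{Principal Higgs bundles and generalized quiver bundles}
Take $U=\fg$ and $M=\Omega^1_X$. A reduction is admissible when the Higgs field takes values in its parabolic subalgebra, and \eqref{eq:vortex} is Hitchin's equation. Generalized quiver bundles are obtained by taking for $G$ the symmetry group of the quiver and for $U$ its representation space. Different twists on different summands of $U$ are covered by taking $M$ to be their direct sum. Theorems \ref{thm:one} and \ref{thm:two} thus answer the question in \cite{GFKR} for both classes of objects. Neither $\varphi\wedge\varphi=0$ nor any positivity of $M$ is needed.

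For Higgs vector bundles with $\delta=0$, our stability condition is the usual one on $\varphi$-invariant subsheaves. Equation \eqref{eq:balanced} becomes
\[
B_k(h)+k^{n-1}[\varphi,\varphi^{*}]=\frac{\chi(E(k))}{r\,\vol}\Id ,
\]
where the bracket is contracted using the metric on $M$. This is the equation proposed by Donagi and Wijnholt \cite[\S3.3]{DW}, taken with no error term. The balanced conditions of \cite{GFR} and \cite{GFKR} are different refinements of that proposal, and we make no claim about them.

For comparison, \cite{GFR} proves the equivalence of its condition with Gieseker polystability when $M^\vee$ is globally generated. The paper \cite{GFKR} proves that its condition implies Gieseker semistability. Both relate balanced metrics to Hitchin's equation under the assumption that the metrics converge. For equation \eqref{eq:balanced}, this convergence is the content of Theorem \ref{thm:two}.

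\end{document}
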